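\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\AH}{\operatorname{AH}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Ve}{\mathsf{V}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\begin{document}

\title[Faithful representations]{Faithful representations of $\SL_2$ over Witt vectors of arbitrary length}
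\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W_n$ denote the Witt vectors of length $n$ over an algebraically closed field of characteristic $p>0$. The least dimension of a faithful rational representation of $\SL_2(\W_n)$ is $p^{n(n-1)/2}/n!$, up to a factor $C^n$ with $C$ absolute. We prove corresponding results for other Chevalley groups and for the finite groups $\SL_2(\W_n(\F_q))$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and write $\W_n$ for the ring scheme over $k$ of Witt vectors of length $n$. If $G$ is a Chevalley group over $\Z$, the functor $R\mapsto G(\W_n(R))$ is a linear algebraic $k$-group $G(\W_n)$. Put $\Gamma_n=\SL_2(\W_n)$. All representations will be on finite dimensional $k$-vector spaces. We call a rational representation of $H$ faithful when it is a closed embedding, and we write $\rdim H$ for the least dimension of such a representation.

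McNinch \cite{Mc} proved that $\rdim\Gamma_2=p+3$ for $p>2$. For larger $n$ he obtained the lower bound $p^{n-1}+1$ \cite[\S6]{Mc}, and we know of no better one in the literature. The true exponent of $p$ turns out to be quadratic in $n$. Throughout, $n\ge2$ and
\[
N=p^{n-1},\qquad D_n=\frac{p^{n(n-1)/2}}{n!}.
\]

\begin{theorem}\label{t:sl2}
There is an absolute constant $C$ such that, for all $p$ and $n$,
\[
C^{-n}D_n\le\rdim\Gamma_n\le C^nD_n .
\]
\end{theorem}

In particular, for fixed $n$ the order of magnitude is exactly $p^{n(n-1)/2}$. Theorem \ref{t:sl2} is the case $G=\SL_2$ of the next result.

\begin{theorem}\label{t:G}
Let $G$ be a simple, simply connected Chevalley group with dual Coxeter number $d+1$. There is a constant $C$, depending only on $G$, such that for all $p$ and $n$:
\begin{itemize}
\item[(a)] $\rdim G(\W_n)\ge C^{-n}D_n^d$;
\item[(b)] $\rdim G(\W_n)\le C^nD_n^d$ if $G=\SL_{d+1}$;
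\item[(c)] $\rdim G(\W_n)\le C^np^{dn/2}D_n^d$ if the adjoint module of $G_k$ is simple.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:finite}
Let $q=p^f$, $r=\min(f,n-1)$ and $e=(n-1)+(n-2)+\dots+(n-r)$. A representation of $\Gamma_n(\F_q)$ which does not factor through $\Gamma_{n-1}(\F_q)$ has dimension at least $n^{-Cr}p^e$. If $p>2$, there is a faithful one of dimension at most $n^{Cr}p^e$. Here $C$ is an absolute constant.
\end{theorem}

In length two, \cite{Mc} does not determine the minimum when $p=2$, and leaves open whether $\SL_2(\Z/p^2\Z)$ can be faithfully represented in dimension less than $p+3$. Both questions have exact answers.

\begin{theorem}\label{t:two}
If $p=2$, then $\rdim\Gamma_2=7$. If $p>2$, the least dimension of a faithful representation of $\SL_2(\Z/p^2\Z)$ is $p+1$.
\end{theorem}

We have not found the exact value of $\rdim\Gamma_n$ for $n\ge3$. Nor have we removed the factor $p^{dn/2}$ from Theorem \ref{t:G}(c), though for fixed $p$ it is absorbed by $C^n$.

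The upper bounds of Theorem \ref{t:G} are proved in \S\ref{s:SL} and \S\ref{s:other}, using degree estimates from \S\ref{s:witt}. As in \cite[\S5]{Mc}, the modules are spaces of functions. The construction in \S\ref{s:other} is modelled on the orbit method, with an infinitesimal subgroup in place of a congruence subgroup.

The lower bound is proved in \S\ref{s:min}, by means of an interpolation result from \S\ref{s:sep}. We bound $\dim V$ by finding many independent elements of $\End(V)$, an idea familiar from Joseph's proof of Bernstein's inequality for the Weyl algebra. The use of the Heisenberg subgroup goes back to Landazuri and Seitz \cite{LS}. It was used in \cite{BKMS} to obtain lower bounds of order $q^{dn}$ for faithful \emph{complex} representations of Chevalley groups over rings such as $\W_n(\F_q)$.

Theorem \ref{t:finite} is proved in \S\ref{s:finite}, where the interpolation is carried out with truncations of Fontaine's Witt bivectors (see \cite{FF}). Theorem \ref{t:two} is proved in \S\ref{s:two}.

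\section{An application: unipotent elements in general linear groups}

Theorem \ref{t:finite} yields a version of \cite[Theorem 1]{Mc} in every length.

\begin{cor}
If $(\rho,V)$ is a representation of $\Gamma_n$ with $\dim V<n^{-Cn}p^{n(n-1)/2}$, then $\rho(u^{p^{n-1}})=1$ for all unipotent $u\in\Gamma_n$.
\end{cor}

\begin{proof}
By Theorem \ref{t:finite} with $f=n$, the matrix $\left(\begin{smallmatrix}1&p^{n-1}\\0&1\end{smallmatrix}\right)$ acts trivially. Its conjugates generate $\ker(\Gamma_n\to\Gamma_{n-1})$, and this kernel contains $u^{p^{n-1}}$.
\end{proof}

Thus $\GL_m$ has elements of order $p^n$ as soon as $m>p^{n-1}$, but none of them lies in the image of a homomorphism from $\Gamma_n$ until $m$ reaches $n^{-Cn}p^{n(n-1)/2}$.

\section{Witt vectors}\label{s:witt}

Let $R$ be a commutative $k$-algebra. We write $u_0,u_1,\dots$ for the components of $u\in\W(R)$, $[x]$ for the Teichm\"uller lift, and $\Fr,\Ve$ for Frobenius and Verschiebung. Then $u=\sum\Ve^a[u_a]$, $p=\Ve\Fr$, and
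\begin{equation}\label{e:witt}
u\,\Ve u'=\Ve(\Fr(u)u'),\quad
\Ve^a[x]\,\Ve^b[y]=\Ve^{a+b}[x^{p^b}y^{p^a}],\quad
([x]u)_a=x^{p^a}u_a .
\end{equation}

Let $\widehat\W(R)$ be the ideal of vectors whose components are nilpotent and almost all zero. Let $\AH(X)=\exp(\sum_iX^{p^i}/p^i)$ be the Artin--Hasse series. The formula $E(x)=\prod_a\AH(x_a)$ defines a homomorphism $\widehat\W(R)\to R^\times$ with $E\circ\Ve=E$. Cartier duality \cite[V.\S4.4]{DG} says that every homomorphism of $R$-group schemes $\W\to\mathbf G_m$ is $u\mapsto E(ux)$ for a unique $x\in\widehat\W(R)$.

Put $\Lambda=k[z]/(z^{N+1})$ and
\[
\ee(u)=E([z]u)=\prod_{a<n}\AH(u_az^{p^a}).
\]
This is an injective homomorphism $\W_n(R)\to(R\otimes\Lambda)^\times$. The coefficient of $z^i$ is isobaric of weight $i$ when $u_a$ has weight $p^a$.

Let $Y$ be a smooth affine $\Z$-scheme, with a fixed finite set of generators of $\Z[Y]$. Their components generate $k[Y(\W_n)]$. We filter this algebra by giving the $a$-th component of each generator \emph{degree} $(a+1)p^a$. A Witt vector $\varphi$ of regular functions has \emph{size at most $\delta$} if $\deg\varphi_a\le(a+\delta)p^a$ for all $a$.

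\begin{lem}\label{l:size}
Let $\varphi$ and $\Delta$ have sizes at most $\delta$ and $\delta'$.
\begin{itemize}
\item[(a)] $\varphi\pm\Delta$ has size at most $\max(\delta,\delta')$. Each $\Ve^a[\varphi_a]\Ve^b[\Delta_b]$, and hence $\varphi\Delta$, has size at most $\delta+\delta'$.
\item[(b)] $[\Delta_0]^n\Delta^{-1}$ is regular, of size at most $(n-1)\delta'$.
\item[(c)] For an integer $K\ge0$, the coefficients of $\Delta_0^{KN}\ee([\Delta_0]^{-K}\varphi)$ are regular, of degree at most $(n+\delta+K\delta')N$.
\end{itemize}
\end{lem}

\begin{proof}
The $a$-th component of a sum or difference is isobaric of weight $p^a$ in components of index at most $a$. With \eqref{e:witt}, this gives (a). For (b), write $\Delta=[\Delta_0]-y$. Then $y^n=0$, so $[\Delta_0]^n\Delta^{-1}=\sum_{i<n}y^i[\Delta_0]^{n-1-i}$. In (c), the coefficient of $z^i$ is $\Delta_0^{K(N-i)}$ times the corresponding coefficient of $\ee(\varphi)$.
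\end{proof}

By (a), a polynomial of degree $\delta\ge1$ in the generators, with coefficients in $\W_n(k)$, has size at most $\delta$. Substituting such polynomials for the generators multiplies degrees by at most $\delta$.

\begin{lem}\label{l:count}
Take $\ell$ variables of degree $(a+1)p^{ca}$ for each $0\le a<n$. The number of monomials of degree at most $MN$ is at most
\[
\exp(M+2\ell n)\,D_n^\ell\quad\text{if }c=1,\qquad
\exp(M+4\ell n)\,(p^{n/2}D_n)^{\ell/2}\quad\text{if }c=2 .
\]
\end{lem}

\begin{proof}
The number is at most the sum of $\exp(M-\deg/N)$ over all monomials. Since $(1-\exp(-x))^{-1}\le1+1/x$, that sum is at most $\exp(M)\Pi^\ell$, where
\[
\Pi=\prod_{a<n}\Bigl(1+\frac{p^{n-1-ca}}{a+1}\Bigr).
\]
If $c=1$, then $\Pi\le D_n\prod_{i\ge0}(1+np^{-i})\le\exp(2n)D_n$. If $c=2$, put $h=\lceil n/2\rceil$. In the same way, the factors with $a<h$ contribute at most $\exp(2n)p^{n^2/4}/h!$. The others contribute at most $\exp(1)$. Now use $(h!)^2\ge n!/2^{n+1}$.
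\end{proof}

\section{A faithful representation of $\SL_m(\W_n)$}\label{s:SL}

Here we prove Theorem \ref{t:G}(b), with $m=d+1$. Let $c=(c_1,\dots,c_m)$ be the Witt vector coordinates on $\W_n^m$, and let $\tau$ be the zeroth component of $c_1$. By Lemma \ref{l:size},
\[
\varphi=[\tau]^nc_2/c_1
\]
is regular of size at most $n$. Let $V_1$ be the span of the $\SL_m(\W_n)$-translates of $\varphi_0,\dots,\varphi_{n-1}$.

A linear combination $\phi$ of translates of $\varphi_a$ has degree at most $2nN$, and satisfies $\phi(tc)=t_0^{np^a}\phi(c)$ for $t\in\W_n^\times$. So it is determined by its restriction to $c_1=1$. Lemma \ref{l:count} gives $\dim V_1\le C^nD_n^d$.

\begin{lem}\label{l:scalar}
If $\gamma\in\SL_m(\W_n(R))$ acts trivially on $k^m\oplus V_1$, then $\gamma$ is a scalar $t\equiv1\pmod{\Ve}$. If $p\nmid m$, then $\gamma=1$.
\end{lem}

\begin{proof}
The action on $k^m$ shows that $\gamma\equiv1\pmod\Ve$. Hence $\gamma$ fixes $\tau$, and so it fixes $c_2/c_1$. Translating by signed permutation matrices, we see that it fixes every $c_j/c_i$. Evaluation at the standard basis vectors shows that $\gamma$ is diagonal, and evaluation at $(1,\dots,1)$ shows that it is a scalar $t$. Finally, $t^m=1$ and $t$ has $p$-power order.
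\end{proof}

It remains to detect the scalars when $p\mid m$. The $p$-adic logarithm defines a homomorphism of algebraic groups $1+\Ve\W_{n-1}\to\W_n$, namely
\[
\log(1+\Ve x)=\sum_{i=1}^{2n}(-1)^{i-1}\frac{p^{i-1}}{i}\Ve(x^i).
\]
If $x\equiv0\pmod{\Ve^b}$ with $b\ge1$, then $\log(1+\Ve x)\equiv\Ve x\pmod{\Ve^{b+2}}$. Thus, over any $R$, the logarithm is injective on elements congruent to $1$ modulo $\Ve^2$.

Write $c_1=[\tau]+\Ve x$. Then $\log(c_1/[\tau])$ is a $\Z_p$-linear combination of the $[\tau]^{-i}\Ve(x^i)$ with $i\le2n$. We have $\deg x_a=(a+2)p^{a+1}$. So Lemma \ref{l:size}(a), applied with all degrees divided by $p$, shows that $\Ve(x^i)$ has size at most $2i$. Therefore $[\tau]^{2n}\log(c_1/[\tau])$ has size at most $4n$, and
\[
\Theta=\tau^{2nN}\ee\bigl(\log(c_1/[\tau])\bigr)
\]
is a regular $\Lambda$-valued function of degree at most $7nN$.

Let $V_2$ be the $k$-span of the translates of $\Theta$. Its elements satisfy
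\[
\phi(tc)=t_0^{2nN}\ee\bigl(\log(t/[t_0])\bigr)\phi(c),
\]
so restriction to $c_1=1$ gives $\dim V_2\le(N+1)C^nD_n^d$. Here $N+1\le m^n$. Since $\Theta(1,0,\dots,0)=1$, a scalar $t\equiv1\pmod{\Ve^2}$ acts trivially on $V_2$ only if $t=1$.

Let $V_3$ be a faithful representation of $\SL_m(\W_2)$. As $p\le m$, its dimension can be bounded in terms of $m$. Then $k^m\oplus V_1\oplus V_2\oplus V_3$ is faithful, and Theorem \ref{t:G}(b) follows.

\section{A faithful representation for the other types}\label{s:other}

Let $\JJ(R)$ be the set of $u\in\W_n(R)$ with $u_a^{p^a}=0$ for all $a$. It is the intersection of the kernels of the ring homomorphisms $\Fr^a:\W_n(R)\to\W_{a+1}(R)$, so it is an ideal. Its square is zero by \eqref{e:witt}.

Two vectors are congruent modulo $\JJ$ exactly when the functions $u_a^{p^a}$ agree on them. By faithfully flat descent, the functions on $\W_n$ invariant under translation by $\JJ$ are the polynomials in the $u_a^{p^a}$.

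We shall use one half of the product of two Witt vectors:
\[
u*w=\sum_{a>b}\Ve^a[u_a]\,\Ve^b[w_b].
\]
Note that $([x]u)*([y]w)=[xy](u*w)$.

\begin{lem}\label{l:half}
If $u',w'\in\JJ(R)$, then $(u+u')*(w+w')=u*w+u'w$.
\end{lem}

\begin{proof}
Write $u_{\le b}=(u_0,\dots,u_b,0,\dots)$. Then
\[
u*w=\sum_{a\ge1}\Ve^a[u_a]\,w_{\le a-1}=uw-\sum_b\Ve^b[w_b]\,u_{\le b}.
\]
A product $\Ve^b[x]\,y$ depends on $y$ only through $\Fr^by$, and $\Fr^b(u_{\le b})$ depends only on $u$ modulo $\JJ$. So the first expression is unchanged when $w'$ is added to $w$, and the second increases by $u'w$ when $u'$ is added to $u$.
\end{proof}

Let $\g$ be the Lie algebra of $G$ over $\Z$, with root vectors $X_\alpha$, and let $\theta$ be the highest root. There are $2d-2$ roots $\alpha$ with $\langle\alpha,\theta^\vee\rangle=1$, and $\theta$ is the only root with a larger value; see \cite[\S4]{BKMS}.

Let $P$ be the parabolic subgroup whose roots satisfy $\langle\alpha,\theta^\vee\rangle\ge0$. The opposite unipotent radical $U^-$ has coordinates $c_1,\dots,c_{2d-1}$. The root $\theta$ extends to a character of $P$; let $Q$ be its kernel. Let $\Delta(g)$ be the coefficient of $X_\theta$ in $\Ad(g)X_\theta$. The big cell $G^\circ=U^-P$ is the locus where $\Delta$ is invertible, and $\Delta(uh)=\theta(h)$ for $u\in U^-$, $h\in P$.

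\begin{proof}[Proof of Theorem \ref{t:G}(c)]
Implied constants depend only on $G$. Choose a cocharacter $\nu$ for which $\kappa=\langle\theta,\nu\rangle$ is $1$ or $2$ and is prime to $p$. One can take $\kappa=1$ except in types $A_1$ and $C_l$, and in those types our hypothesis excludes $p=2$.

Let $\lambda:\g\to\Z$ be the coefficient of $X_{-\theta}$. For $g=uh\in G^\circ$ we have an identity of $1$-forms
\[
\lambda(g^{-1}dg)=\theta(h)\lambda(u^{-1}du)=\sum_ib_i\,dc_i,
\]
where each $b_i$ is $\theta(h)$ times a polynomial in $u$. Put
\[
\beta=\sum_ic_i*b_i:G^\circ(\W_n)\to\W_n .
\]
Then $\beta$ is right invariant under $Q(\W_n)$, and $\beta(g\,\nu([s]))=[s^\kappa]\beta(g)$. The kernel of $G(\W_n(R))\to G(\W_n(R)/\JJ(R))$ consists of the elements $1+X$ with $X\in\g\otimes\JJ(R)$. For these, Lemma \ref{l:half} gives
\begin{equation}\label{e:beta}
\beta(g(1+X))=\beta(g)+\lambda(X).
\end{equation}

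The denominators of the $b_i$ and $c_i$ are powers of $\Delta$. By Lemma \ref{l:size} there is $K=O(n)$ such that $[\Delta_0]^K\beta$ is regular of size $O(n)$. Hence $\Theta=\Delta_0^{KN}\ee(\beta)$ is a regular $\Lambda$-valued function on $G(\W_n)$, of degree $O(nN)$. Let $V(n)$ be the $k$-span of its left translates.

\emph{The dimension.} For $\phi\in V(n)$, define a function on $U^-(\W_n)\times\W_n^\times$ by
\[
\tilde\phi(u,t)=\phi(u\nu(t))\,\ee(-\beta(u\nu(t))).
\]
It determines $\phi$, because $\phi$ is right $Q(\W_n)$-invariant and every unit of $\W_n(k)$ is a $\kappa$-th power. It has degree $O(nN)$ with respect to the generators $c_i,t,t^{-1}$. By Lemma \ref{l:size}(b) in length $a+1$, the function $t_0^{(a+1)p^a}(t^{-1})_a$ is a polynomial of degree at most $2ap^a$ in the components of $t$. So for some $L=O(nN)$, independent of $\phi$, the function $t_0^L\tilde\phi$ is a polynomial of degree $O(nN)$ in the components of the $2d$ vectors $c_i,t$.

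By \eqref{e:beta}, this polynomial is invariant under translation by $\JJ^{2d}$. Hence it involves each $a$-th component only through its $p^a$-th power. Moreover, replacing $t$ by $[s]t$ multiplies the coefficient of $z^i$ in $\tilde\phi$ by $s^{\kappa(KN+i)}$. These weights are distinct, so $\tilde\phi$ is determined by the sum of its coefficients. Lemma \ref{l:count} with $c=2$ and $\ell=2d$ now gives $\dim V(n)\le C^np^{dn/2}D_n^d$.

\emph{Faithfulness.} Let $R_n$ be the kernel of $G(\W_n)\to G(\W_{n-1})$. Both $R_n$ and $\Lie R_n$ are Frobenius twists of the adjoint module, hence simple. Over the dual numbers $k[\epsilon]$, take $X=X_{-\theta}\otimes\Ve^{n-1}[\epsilon]$. Then \eqref{e:beta} gives $\Theta(1+X)=(1+\epsilon z^N)\Theta(1)$, and $\Theta(1)$ is a unit. So $\Lie R_n$ acts non-trivially on $V(n)$, and therefore faithfully.

It follows that the sum of $V(2),\dots,V(n)$ and a faithful $G_k$-module of bounded dimension has injective differential. Its kernel is then finite, hence central. If the kernel were non-trivial, its first non-trivial image in some $G(\W_i)$ would lie in $R_i$ with $i\ge2$, and the adjoint module would have a non-zero fixed vector. So the sum is faithful. It has the required dimension once $C$ is enlarged.
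\end{proof}

\section{Separating points by characters}\label{s:sep}

Let $\OO$ be a commutative ring, $A$ a finite dimensional commutative $k$-algebra, and $\psi:\OO\to A^\times$ a homomorphism from the additive group. Write $\FF(\psi)$ for the $A$-span of the functions $u\mapsto\psi(wu)$, $w\in\OO$. It is an algebra of functions on $\OO$, stable under translation.

Suppose now that $\chi:\W_n\to A^\times$ is a homomorphism of algebraic groups. By Cartier duality, $\chi(u)=E(ux)$ for a unique $x\in\widehat\W(A)$. Put $\psi(u)=\chi(24u)$ for $u\in\W_n(k)$. The factor $24$ will let us treat the primes $2$ and $3$ along with the others.

\begin{prop}\label{p:sep}
Suppose that the differential of $\chi$ is injective, and let $d\ge1$. There are a finite set $S\subset\W_n(k)$, a power $\zeta$ of $x_0$, and functions $\Phi_s\in\FF(\psi)$ for $s\in S$, such that
\[
|S|\ge\frac{p^{n(n-1)/2}}{(16dn)^n},\qquad \zeta^{2d}\ne0,\qquad
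\Phi_s(u)=\delta_{s,u}\,\zeta\quad(s,u\in S).
\]
\end{prop}

\begin{proof}
The derivative of $\chi(\Ve^{n-1}[t])=\prod_i\AH(t^{p^i}x_i^N)$ at $t=0$ is $x_0^N$. Thus $x_0^N\ne0$.

The expression $\psi([t]u)=\prod_i\AH(t^{p^i}(24ux)_i)$ is a polynomial in $t$ of bounded degree. By interpolation, its coefficients lie in $\FF(\psi)$ as functions of $u$. The coefficient of $t^{p^i}$ is $(24ux)_i$ plus a polynomial in the earlier components. By induction, all the functions $u\mapsto(24ux)_i$ lie in $\FF(\psi)$.

Let $p^c\le8$ be the $p$-part of $24$, and put $\eta_j(u)=(24ux)_{j+c}$. By \eqref{e:witt}, $\eta_j(u)=0$ if $p^{j+1}$ divides $u$, while $\eta_j(u)\in k^\times x_0^{p^{j+c}}$ if $u$ is $p^j$ times a unit.

For $j<n$ choose $S_j\subset k$ with $|S_j|=1+\lfloor p^{n-1-j}/(16dn)\rfloor$. Let $S=S_0\times\dots\times S_{n-1}$, and put
\[
\Phi_s(u)=\prod_{j<n}\ \prod_{a\in S_j\setminus\{s_j\}}\eta_j\bigl(u-(s_0,\dots,s_{j-1},a,0,\dots,0)\bigr).
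\]
If $u\in S$ first differs from $s$ in position $j$, the factor with $a=u_j$ vanishes. On the other hand $\Phi_s(s)\in k^\times x_0^L$, where
\[
L=\sum_j(|S_j|-1)p^{j+c}\le N/(2d).
\]
Take $\zeta=x_0^L$ and rescale the $\Phi_s$.
\end{proof}

\section{Minimality}\label{s:min}

Let $\OO$ be $\W_n(k)$ or $\W_n(\F_q)$. There is a set $\Omega\subset\OO$ with $|\Omega|\le2n+1$ such that every element of $1+24\OO$ has the form $\omega t^2$ with $\omega\in\Omega$ and $t\in\OO^\times$. For $p=2$ take $\Omega=\{1\}$. For odd $p$, take $0$ together with the products of $1,p,\dots,p^{n-1}$ by representatives of the units modulo squares.

Consequently, given a finite set $S\subset\OO$, there are $\omega_0\in\Omega$, a subset $S'\subset S$, and units $t_s$ such that
\begin{equation}\label{e:squares}
|S'|\ge|S|/(2n+1),\qquad 1+24s=\omega_0t_s^2\quad(s\in S').
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:G}(a)]
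Let $(\rho,V)$ be faithful, and write $\rho_\alpha:\W_n\to\GL(V)$ for its restriction to the root subgroup of $\alpha$. Let $\alpha_1,\dots,\alpha_{2d-2}$ be the roots with $\langle\alpha_i,\theta^\vee\rangle=1$; they are permuted by $\alpha\mapsto\theta-\alpha$. Put
\[
\chi=\rho_\theta,\qquad h(t)=\rho(\theta^\vee(t)),\qquad y(v)=\prod_i\rho_{\alpha_i}(v_i)\quad(v\in\W_n(k)^{2d-2}).
\]
Let $A\subset\End(V)$ be the span of the image of $\chi$. The Chevalley relations give the following.
\begin{itemize}
\item[(i)] $h(t)\chi(u)h(t)^{-1}=\chi(t^2u)$.
\item[(ii)] $A$ commutes with every $\rho_{\alpha_i}(w)$.
\item[(iii)] Conjugation by $\rho_{\theta-\alpha_i}(w)$ multiplies $y(v)$ by $\chi(m_iwv_i)$, where $m_i\in\{\pm1,\pm2,\pm3\}$.
\end{itemize}

Take $x,\psi,S,\zeta,\Phi_s$ from Proposition \ref{p:sep}, and $S'$ from \eqref{e:squares}. By (i) and the uniqueness of $x$, conjugation by $h(t)$ sends $x$ to $t^2x$. So it multiplies $\zeta$ by a non-zero scalar.

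We claim that the elements
\[
\bigl(\chi(\omega u)\,y(v)\,h(t_s)\bigr)_{\omega\in\Omega}\in\End(V)^\Omega,
\qquad(u,v,s)\in S\times S^{2d-2}\times S',
\]
are linearly independent. Suppose that scalars $a_{u,v,s}$ satisfy
\[
\sum a_{u,v,s}\,\chi(\omega u)y(v)h(t_s)=0\qquad\text{for all }\omega\in\Omega,
\]
and fix an index $(u',v',s')$.

Multiply on the left by $\chi(-w)$ and on the right by $\chi(\omega_0w)$. By (i), (ii) and \eqref{e:squares}, each term acquires the left factor $\psi(ws)$. Taking $A$-linear combinations as $w$ varies, we may insert the factor $\Phi_{s'}(s)$ instead. This gives
\[
\zeta\sum_{u,v}a_{u,v,s'}\,\chi(\omega u)y(v)=0 .
\]
Since $m_i$ divides $24$, (iii) likewise lets us insert $\psi(wv_i)$, and hence $\Phi_{v'_i}(v_i)$. After doing so for every $i$, we have
\[
\zeta^{2d-1}\sum_ua_{u,v',s'}\,\chi(\omega u)=0\qquad\text{for all }\omega\in\Omega.
\]
Given $w$, write $1+24w=\omega t^2$ and conjugate the relation for this $\omega$ by $h(t)$. Then $\chi(\omega u)$ is replaced by $\psi(wu)\chi(u)$. Inserting $\Phi_{u'}(u)$, we obtain $\zeta^{2d}a_{u',v',s'}\chi(u')=0$. Hence $a_{u',v',s'}=0$, which proves the claim.

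It follows that $(2n+1)(\dim V)^2\ge|S|^{2d-1}|S'|$, so
\[
\dim V\ge\frac{|S|^d}{2n+1}\ge\frac1{2n+1}\Bigl(\frac{p^{n(n-1)/2}}{(16dn)^n}\Bigr)^d.
\]
Since $n^n\le\exp(n)\,n!$, this completes the proof of Theorems \ref{t:G} and \ref{t:sl2}.
\end{proof}

\section{Representations of the finite groups}\label{s:finite}

In this section $q=p^f$ and $\OO=\W(\F_q)$. There is no longer a differential to single out the component $x_0$, and we replace Proposition \ref{p:sep} by an approximate version.

\subsection{}\label{ss:coord}

Let $B=k[[X_0,\dots,X_{f-1}]]$, with maximal ideal $\mm$. The indices of the $X_i$ are read modulo $f$. The map $E$ extends by continuity to the ideal $\widehat\W(\mm)$ of vectors whose components lie in $\mm$ and tend to $0$. Put
\[
\xi=(X_0,\dots,X_{f-1},0,\dots),\qquad\Psi(u)=E(u\xi)\quad(u\in\OO).
\]
We have $\Psi(u)\equiv1+\sum_{i<f}u_0^{p^i}X_i\pmod{\mm^2}$. So if $o_1,\dots,o_f$ is a $\Z_p$-basis of $\OO$, the elements $\Psi(o_l)-1$ are coordinates on $B$. Hence, for any complete Noetherian local $k$-algebra $A$ with residue field $k$, every continuous homomorphism $\psi:\OO\to1+\mm_A$ is the image of $\Psi$ under a unique local $k$-algebra map $B\to A$.

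For $u\in\OO$, let $X_i(u)\in B$ be the image of $X_i$ under the map belonging to $w\mapsto\Psi(wu)$. It is a fixed power series in the $\Psi(o_lu)-1$. So if $A$ is finite dimensional, the image of $X_i(u)$ in $A$ lies in $\FF(\psi)$ as a function of $u$. Put $\xi(u)=(X_0(u),\dots,X_{f-1}(u),0,\dots)$.

Since $\Fr^f$ is the identity on $\OO$, the operator $\Ve^f$ is $\OO$-linear. Thus $E(w(\Ve^f-1)\eta)=1$ for $w\in\OO$ and $\eta\in\widehat\W(\mm)$. Adding a vector with components in $\mm^i$ to one with components in $\mm$ is componentwise modulo $\mm^{i+1}$. By successive approximation, every element of $\widehat\W(\mm)$ is therefore congruent modulo $(\Ve^f-1)\widehat\W(\mm)$ to a vector supported in the first $f$ components. Applying this to $u\xi$ and using the uniqueness above, we get
\begin{equation}\label{e:eta}
u\xi-\xi(u)=(\Ve^f-1)\eta\qquad\text{for some }\eta\in\widehat\W(\mm).
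\end{equation}
Similarly, the identity $\Psi(\Fr u)=E(u\Ve\xi)$ shows that replacing $\psi$ by $\psi\circ\Fr$ permutes the images of the $X_i$ cyclically.

\subsection{}

Let $w_i$, $i\in\Z/f\Z$, be positive real numbers with $w_0=1$ and $15/16\le w_{i+1}/w_i\le16/15$. Let $v$ be the monomial valuation on $B$ with $v(X_i)=w_i$. Put $c=1$ if $p=2$, and $c=0$ otherwise. The next lemma recovers the components of $u$ from $\xi(u)$, using only a power of $X_0$ as denominator.

\begin{lem}\label{l:digit}
Let $S\subset\OO$ be finite, let $j\ge0$, and put $L_j=(6j+1)p^{j+c}$. There is a polynomial $\Theta_j(u)$ in the $X_i$ and the $X_i(u)$, with coefficients independent of $u$, such that
\[
v\bigl(X_0^{-L_j}\Theta_j(u)-u_j^{p^c}\bigr)>0\qquad(u\in S).
\]
\end{lem}

\begin{proof}
Let $\mathscr K$ be the completed perfect closure of the fraction field of $B$, with valuation ring $\mathscr K^\circ$ and maximal ideal $\mathfrak n$. For $i\in\Z$ put $y_i=X_i^{p^{-i}}$ and $y_i'=X_i(u)^{p^{-i}}$. Let $\sigma=3/(2c+2)$. The formula
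\[
v_\sigma\Bigl(\sum p^i[a_i]\Bigr)=\inf_i\,(v(a_i)+\sigma i)
\]
defines a valuation on $\W(\mathscr K^\circ)[1/p,1/[y_0]]$; see \cite[\S1.4]{FF}. We have
\begin{equation}\label{e:convex}
v(y_i/y_0)+\sigma i\ge\sigma/6\qquad(i\ne0).
\end{equation}
For $i<0$ this follows from $v(y_i)\ge(15p/16)^{|i|}\ge1+(15p/16-1)|i|$. For $i>0$ it follows from $v(y_i)>0$, except when $p=2$ and $i=1$, where we use $v(y_1)\ge15/32$.

Put $Y=\sum p^i[y_i]$ and $Y'=\sum p^i[y'_i]$, both sums being over $-Mf\le i<Mf$. Applying $\sum_{l=-M}^{M-1}\Ve^{lf}$ to \eqref{e:eta} gives
\[
uY-Y'=\Ve^{Mf}\eta-\Ve^{-Mf}\eta .
\]
Here $v_\sigma(\Ve^{Mf}\eta)\ge\sigma Mf$. Also
\[
v_\sigma(\Ve^{-Mf}\eta)=\inf_{i\ge-Mf}\bigl(p^{-i}v(\eta_{i+Mf})+\sigma i\bigr)
\]
tends to infinity with $M$, because the $v(\eta_a)$ have a positive lower bound and tend to infinity. Fix $M\ge1$ such that $v_\sigma(uY-Y')>1+\sigma j$ for all $u\in S$. In particular $v_\sigma(Y')\ge1$.

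Put $\varepsilon=1-Y/[y_0]$ and $Z=Y'[y_0]^{-1}\sum_{l=0}^{6j}\varepsilon^l$. Then $v_\sigma(\varepsilon)\ge\sigma/6$ by \eqref{e:convex}, and
\[
Z-u=(Y'-uY)[y_0]^{-1}\sum_{l=0}^{6j}\varepsilon^l-u\varepsilon^{6j+1}.
\]
So $v_\sigma(Z-u)>\sigma j$. Hence $Z-u$ lies in the additive group
\[
I=\W(\mathfrak n)[1/p]+p^{j+1}\W(\mathscr K).
\]

Expand $Z$ as a finite signed sum of terms $p^J[\mu]$, where
\[
\mu=\frac{y'_{i_0}}{y_0}\,\frac{y_{i_1}}{y_0}\cdots\frac{y_{i_l}}{y_0},\qquad J=i_0+\dots+i_l,\qquad l\le6j .
\]
A factor of $\mu$ with index $i$ has valuation at least $\max(-\sigma i,-1)$. We check that three kinds of terms lie in $I$. For $J>j$ this is clear. If $J<0$, then $v(\mu)\ge-\sigma J>0$. If some index exceeds $J+c$, the other indices sum to at most $-(c+1)$, and so $v(\mu)\ge(c+1)\sigma-1>0$.

Let $Z'$ be the sum of the remaining terms; their index set does not depend on $u$. Then $Z'\in\W(\mathscr K)$ and $Z'-u\in I$. So the image of $Z'$ in $\W_{j+1}(\mathscr K)$ is congruent to $u$ modulo $\W_{j+1}(\mathfrak n)$. Let $\Theta_j(u)$ be the $j$-th component of $\Fr^c([y_0]^{6j+1}Z')$. The asserted inequality then holds.

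Finally, $\Fr^c([y_0]^{6j+1}Z')$ is a signed sum of vectors $\Ve^J[(y_0^{6j+1}\mu)^{p^{J+c}}]$ with $J\ge0$. Every index occurring in $\mu$ is at most $J+c$, so $(y_0^{6j+1}\mu)^{p^{J+c}}$ is a monomial in the $X_i$ and the $X_i(u)$. Thus $\Theta_j$ is a polynomial of the required kind.
\end{proof}

\subsection{}

Let $r$ and $e$ be as in Theorem \ref{t:finite}, and put $T=6000n^2$.

\begin{prop}\label{p:finsep}
Let $A$ be a finite dimensional commutative local $k$-algebra, and let $\psi:\W_n(\F_q)\to1+\mm_A$ be a homomorphism. Suppose that $\psi^{N'}\ne1$ for some power $N'\ge N/8$ of $p$. Then there are a set $S\subset\W_n(\F_q)$ with $|S|\ge p^e/T^r$, elements $b,\zeta\in A$ with $\zeta\ne0$, and functions $\Phi_s\in\FF(\psi)$, such that
\[
b\,\Phi_s(u)\Phi_{s'}(u')=\delta_{s,u}\delta_{s',u'}\,\zeta\qquad(s,s',u,u'\in S).
\]
\end{prop}

\begin{proof}
Let $x_i\in A$ be the image of $X_i$. The hypothesis implies that $x_{i_0}^{N'}\ne0$ for some $i_0$. Give $X_i$ the weight $w_i=(15/16)^l$, where $l$ is the distance from $i$ to $i_0$ in $\Z/f\Z$. Then $\sum w_i\le31$.

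Among the monomials with non-zero image in $A$, let $X^\gamma$ have the largest weight, and let $\zeta$ be its image. Since $\sum\gamma_iw_i\ge N'$, some $\gamma_i$ is at least $N/248$. We may compose $\psi$ with a power of the ring automorphism $\Fr$ and rescale the weights. By \ref{ss:coord}, we may therefore assume that $\gamma_0\ge N/248$ and $w_0=1$.

For $j<n$ choose $S_j\subset\F_q$ with $|S_j|=\min(q,1+\lfloor p^{n-1-j}/T\rfloor)$. Let $S=S_0\times\dots\times S_{n-1}$, lifted to $\OO$ by appending zeros. With the notation of Lemma \ref{l:digit}, put
\[
\widetilde\Phi_s(u)=\prod_{j<n}\ \prod_{a\in S_j\setminus\{s_j\}}\frac{\Theta_j(u)-a^{p^c}X_0^{L_j}}{(s_j-a)^{p^c}}\in B .
\]
For $u\in S$ we have $v(X_0^{-L}\widetilde\Phi_s(u)-\delta_{s,u})>0$, where
\[
L=\sum_j(|S_j|-1)L_j\le12n^2N/T\le\gamma_0/2 .
\]
Let $\Phi_s$ and $b$ be the images in $A$ of $\widetilde\Phi_s$ and of $X^\gamma X_0^{-2L}\in B$. Every element of $B$ with valuation greater than $v(X^\gamma)$ maps to $0$ in $A$. This gives the required identity.

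To estimate $|S|$, put $a_i=\max(1,p^i/T)$ for $i\in\Z$. Then $\min(q,a_i)=a_i/a_{i-f}$, so
\[
|S|\ge\prod_{i=0}^{n-1}a_i/a_{i-f}=a_{n-1}\cdots a_{n-f}\ge p^e/T^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Suppose that $(\rho,V)$ does not factor through $\Gamma_{n-1}(\F_q)$. Define $\chi$, $h$ and $A$ as in \S\ref{s:min}, and put $\psi(u)=\chi(24u)$. The algebra $A$ is local, being generated by commuting unipotent operators. The conjugates of a root space span $\mathfrak{sl}_2(\F_q)$, so $\chi^N\ne1$. We may assume that $n\ge4$ if $p=2$, since otherwise the lower bound is trivial. Then Proposition \ref{p:finsep} applies. Choose $S'$ as in \eqref{e:squares}.

Suppose that $\sum a_{u,s}\chi(\omega u)h(t_s)=0$ for all $\omega\in\Omega$, the sum being over $S\times S'$. Conjugate by $h(t)$, where $\omega t^2=1+24w$. Then multiply on the left by $\chi(-w')$ and on the right by $\chi(\omega_0w')$. We get
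\[
\sum a_{u,s}\,\psi(wu)\psi(w's)\,\chi(u)h(t_s)=0\qquad\text{for all }w,w'.
\]
We may therefore replace $\psi(wu)\psi(w's)$ by $b\,\Phi_{u'}(u)\Phi_{s'}(s)$, which shows that $a_{u',s'}=0$. Counting as in \S\ref{s:min}, we find
\[
\dim V\ge\frac{p^e}{(2n+1)T^r}.
\]

For the upper bound let $p>2$. Restrict the functions in the module $V_1$ of \S\ref{s:SL}, with $m=2$, to the unimodular vectors of $\W_n(\F_q)^2$. The proof of Lemma \ref{l:scalar} shows that the sum of the resulting module and $k^2$ is faithful for $\Gamma_n(\F_q)$.

The restriction of a combination of translates of $\varphi_a$ is determined by its values at the vectors $(1,u)$ and $(u,1)$. These values are given by two polynomials in which $u_j$ has exponent at most $2np^{n-1-j}$. Since $u_j^q=u_j$, the total dimension is at most
\[
2+2n\prod_{i=0}^{n-1}\min(q,3np^i)\le2+2n(3n)^{r+1}p^e.\qedhere
\]
\end{proof}

\section{Two cases in length two}\label{s:two}

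Let $R=\ker(\Gamma_2\to\SL_2)$, and let $L(a)$ be the simple $\SL_2$-module of highest weight $a$. Let $A_0,A_1,B_0,B_1$ be the coordinates on $\W_2^2$. McNinch's module $M$ of dimension $p+3$ \cite[\S5]{Mc} is spanned by $A_1$, $B_1$ and the space $M_2$ of forms of degree $p$ in $A_0,B_0$.

Put $M_1=\langle A_0^p,B_0^p\rangle$. The group $R$ acts trivially on $M_2$ and on $M/M_1$. It acts faithfully on $M$: up to sign, a matrix in $R\simeq\mathfrak{sl}_2$ adds to $(A_1,B_1)$ its product with $(A_0^p,B_0^p)$.

\begin{proof}[Proof of Theorem \ref{t:two} for $p=2$]
By the preceding remarks, $M\oplus L(1)$ is faithful of dimension $7$.

Suppose that $(\rho,V)$ is faithful and $\dim V\le6$. Let $g\in R$ be the scalar matrix $(1,1)\cdot I$, which is central of order $2$. By \cite[\S\S3, 6, 7]{Mc}, a module on which $g$ acts non-trivially has dimension at least $5$ and has at least three distinct weights.

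The central subgroup scheme $\mu_2$ splits $V$ into two submodules, with even and with odd weights. The odd one is non-zero, since $V$ is faithful, and its dimension is even. One of the two summands has dimension at least $5$. So all weights of $V$ are odd, and $\dim V=6$.

Now $\rho(g)-1$ is a non-zero nilpotent endomorphism of the module $V$, so some composition factor is repeated. By Steinberg's tensor product theorem, every simple module with odd weights other than $L(1)$ has dimension at least $4$. Hence all composition factors are $L(1)$. Then $V$ has only two weights, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two} for $p>2$]
The group $H=\SL_2(\Z/p^2\Z)$ has an element of order $p^2$, so a faithful module has dimension at least $p+1$.

As $H$-modules, $M_1\simeq M/M_2\simeq L(1)$ and $M_2/M_1\simeq L(p-2)$. Let $P$ be the projective cover of $L(1)$ for $\SL_2(\F_p)$. It has dimension $2p$ and socle $L(1)$, and
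\[
\operatorname{rad}P/\operatorname{soc}P\simeq L(p-2)\oplus L(p-4),
\]
where $L(-1)=0$; see \cite[\S7]{Al}. Let $P'\subset\operatorname{rad}P$ be the inverse image of $L(p-2)$. Then $\dim P'=p+1$, the head of $P'$ is $L(p-2)$, and the class of $P'$ spans $\Ext^1_{\SL_2(\F_p)}(L(p-2),L(1))$.

Lift a surjection $P\to M/M_2$ to a map $\pi:P\to M/M_1$. Pulling back $M$ along $\pi$ gives an extension of $H$-modules
\[
0\to M_1\to\widetilde P\to P\to0 .
\]
Since $\widetilde P$ maps onto $M/M_2$, we have $0\ne(g-1)\widetilde P\subset M_1$ for every $g\ne1$ in $R(\F_p)$.

The restriction of this extension to $P'$ is the pullback of $M_2$ along $\pi:P'\to L(p-2)$. The class of $M_2$ is a multiple of the class of $P'$, and $\pi$ restricts to a multiple of the projection of $P'$ onto its head. An extension splits when pulled back along its own projection. So $P'$ lifts to a submodule of $\widetilde P$ meeting $M_1$ trivially.

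The quotient $V=\widetilde P/P'$ has dimension $p+1$ and contains $M_1$, so $R(\F_p)$ acts faithfully on it. The kernel of $H$ on $V$ therefore centralizes $R(\F_p)$, and so lies in $\{\pm1\}\times R(\F_p)$. As it meets $R(\F_p)$ trivially, it lies in $\{\pm1\}$. But $-1$ acts non-trivially on $M_1$. Hence $V$ is faithful.
\end{proof}

\begin{thebibliography}{BKMS}

\bibitem[Al]{Al} J.~L. Alperin, \emph{Local representation theory}, Cambridge University Press, 1986.

\bibitem[BKMS]{BKMS} M.~Bardestani, C.~Karimianpour, K.~Mallahi-Karai and H.~Salmasian, \emph{Faithful representations of Chevalley groups over quotient rings of non-Archimedean local fields}, Groups Geom. Dyn. \textbf{11} (2017), 57--74.

\bibitem[DG]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson and North-Holland, 1970.

\bibitem[FF]{FF} L.~Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

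\bibitem[LS]{LS} V.~Landazuri and G.~M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem[Mc]{Mc} G.~J. McNinch, \emph{Faithful representations of $\SL_2$ over truncated Witt vectors}, J. Algebra \textbf{265} (2003), 606--618. Section numbers refer to arXiv:math/0109107.

\end{thebibliography}

\end{document}
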